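\documentclass[11pt,letterpaper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\WW}{\mathrm{WW}}
\newcommand{\Lag}{\mathrm{Lag}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title{The Wehrheim--Woodward category is the category of derived Lagrangian correspondences}
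\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Lagrangian correspondences do not always compose, and there are two standard remedies. The Wehrheim--Woodward construction adjoins the missing composites formally, while derived geometry computes them as homotopy fiber products. We prove that, for smooth symplectic manifolds, the two remedies give the same category. We also classify its morphisms in classical terms: they are the $C^\infty$-schemes that are locally given by generating functions, with no transversality imposed. A description of this kind was previously available for linear relations. As applications, we find the stable classification of isolated singularities among the endomorphisms of a point, and we obtain topological field theories in the symplectic category from $2$-Segal manifolds.
\end{abstract}

\tableofcontents

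\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A classical topological field theory should take values in a category of symplectic manifolds and Lagrangian correspondences. Contreras, Mehta, and Stern \cite{CMS} study Frobenius structures in spans as a step toward understanding such theories. They point out that there are two candidates for the target, the Wehrheim--Woodward category and the derived category of Lagrangian correspondences, and they propose to relate the two in special cases, such as the linear one.

In this paper, we carry out the comparison for all smooth symplectic manifolds. The two categories turn out to be isomorphic, and their morphisms admit a description that involves neither formal words nor homotopy theory. The proofs use little beyond Weinstein's neighborhood theorems and partitions of unity.

\subsection*{Two symplectic categories}

The composite of two Lagrangian correspondences is again one when the pair is \emph{strongly transversal}, but not in general. Wehrheim and Woodward \cite{WW} take the category generated by the correspondences, and impose only the relations coming from strongly transversal pairs. We use the version $\WW$ of Weinstein \cite{Wnote} and Li-Bland and Weinstein \cite{LBW}, in which all symplectic manifolds are allowed.

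The definition makes it easy to construct functors out of $\WW$, but hard to tell what a morphism is. Weinstein \cite{Wnote} showed that every morphism is represented by a word of length two. For the analogous category built from linear relations, Li-Bland and Weinstein \cite{LBW} showed that a morphism is a linear canonical relation together with a nonnegative integer. To our knowledge, no criterion for equality of morphisms was known in the nonlinear case.

The second approach starts from the Lagrangian structures of Pantev, To\"en, Vaqui\'e, and Vezzosi \cite{PTVV}. Here a correspondence may be a derived space, and composition is always defined \cite{Cal,Hau}. We write $\Lag$ for the resulting homotopy category in the smooth setting, with symplectic manifolds as objects. Since transverse fiber products are homotopy fiber products, there is a functor
\[
\Phi\colon \WW\longrightarrow \Lag .
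\]

\subsection*{Generating functions}

Let $f(q,t)$ be a smooth function on an open subset of $\R^n\times\R^N$. The equations $\partial_tf=0$ cut out a $C^\infty$-scheme $Z$, which maps to $T^*\R^n$ by $(q,\partial_qf)$. When the equations are transverse, this is the classical construction of a Lagrangian immersion. In general, one should also remember the $1$-form $\partial_tf\cdot dt$ modulo $d(I^2)$, where $I$ is the ideal of $Z$. We call an object that is locally of this form a \emph{d-Lagrangian} (Definition \ref{def:dlag}). For $n=0$, this is the smooth analogue of Joyce's d-critical loci \cite{Joyce}, from which the idea of working modulo $I^2$ is taken.

The closest earlier results are local. In algebraic geometry, Brav, Bussi, and Joyce \cite{BBJ} and Joyce and Safronov \cite{JS} give local normal forms for shifted symplectic and Lagrangian structures. H\"ormander \cite{Hor}, in the transverse case, and Joyce \cite{Joyce} compare two local generating functions by adding quadratic forms.

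\subsection*{Main results}

\begin{thm*}[Theorem \ref{thm:main}]
The functor $\Phi\colon\WW\to\Lag$ is an isomorphism of symmetric monoidal categories. In either category, the morphisms from $X$ to $Y$ are in bijection with isomorphism classes of d-Lagrangians in $\ol X\times Y$.
\end{thm*}

The theorem contains three statements.
\begin{itemize}
\item Every derived Lagrangian is \emph{globally} a composite of two smooth ones. In particular, every $(-1)$-shifted symplectic derived manifold is the intersection of two Lagrangian submanifolds of some $T^*\R^N$.
\item Two words with the same derived composite are related by strongly transversal compositions. Thus any functor defined on smooth correspondences and compatible with such compositions extends uniquely to $\Lag$.
\item A derived Lagrangian is determined by its underlying d-Lagrangian, and every d-Lagrangian occurs.
\end{itemize}
The main step is Proposition \ref{prop:compare}. It shows that all ways of presenting a d-Lagrangian as an intersection are obtained from any one of them by choosing a function in a convex set. No nondegeneracy condition is placed on this function, which is what allows us to argue globally.

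\subsection*{Scope}

Three points about the statement deserve mention. First, it concerns the homotopy category, and we do not prove an $(\infty,1)$-categorical refinement. Second, we use noncompact intermediate manifolds, so the theorem does not apply to the compact monotone category of \cite{WW}. Third, we define closed forms using the uncompleted de Rham complex. Because of flat functions, the Hodge-completed complex would give a functor that is not faithful (Example \ref{ex:flat}).

\subsection*{Structure of the paper}

Section \ref{sec:ww} reviews $\WW$ and gives a normal form for its morphisms. Section \ref{sec:derived} does the same for $\Lag$. Section \ref{sec:dlag} introduces d-Lagrangians. The main theorem is proved in Section \ref{sec:main}, and Section \ref{sec:examples} contains consequences and examples.

\section{The Wehrheim--Woodward category}\label{sec:ww}

In this section, we recall the definition of $\WW$ from \cite{Wnote,LBW} and show that each morphism can be written as the intersection of a Lagrangian with a zero section.

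Manifolds are Hausdorff and second countable, and submanifolds are embedded. We will often shrink a manifold around a closed subset $Z$, using the following standard fact.
\begin{itemize}
\item[(E)] A smooth map that is an immersion at each point of $Z$ and a topological embedding on $Z$ is an embedding on a neighborhood of $Z$.
\end{itemize}

\subsection{Canonical relations}

We write $\ol X$ for $X$ with the opposite symplectic form. A \emph{canonical relation} $X\to Y$ is a closed Lagrangian submanifold of $\ol X\times Y$. A pair $L\colon X\to Y$, $L'\colon Y\to W$ is \emph{strongly transversal} if $L\times L'$ is transverse to $X\times\Delta_Y\times W$ and the intersection maps to $\ol X\times W$ by a closed embedding. The image is then a canonical relation $L'\circ L$.

\begin{defn}
The objects of $\WW$ are symplectic manifolds. Its morphisms are generated by symbols $[L]$ for canonical relations $L$, subject to $[\Delta_X]=\id_X$ and to $[L'][L]=[L'\circ L]$ for strongly transversal pairs.
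\end{defn}

Products of strongly transversal pairs are strongly transversal, as are the compositions in the zigzag identities for the diagonal. Hence $\WW$ is symmetric monoidal, and $\ol X$ is dual to $X$ \cite{LBW}. In particular $\WW(X,Y)\cong\WW(\pt,\ol X\times Y)$. From now on, we fix a symplectic manifold $(V,\omega)$ and study morphisms $\pt\to V$.

\subsection{Presentations}

Let $(t,s)$ be the base and fiber coordinates on $T^*\R^N$. We give $V\times T^*\R^N$ the form $\Omega=\omega+\sum dt_i\wedge ds_i$, and we write $C=V\times\R^N$ for the locus $s=0$.

\begin{defn}
A \emph{presentation} over $V$ is a Lagrangian submanifold $L\subset V\times T^*\R^N$, not necessarily closed. We write $p\colon L\to V$ for the projection and set $Z=L\cap C$.
\end{defn}

On a presentation we have $p^*\omega=d(s\cdot dt)$. Choose an open set $U\subset V\times T^*\R^N$ that contains $L$ as a closed subset. The graph of the projection $C\cap U\to V$ is a canonical relation $R_U\colon U\to V$, and we define
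\[
\cl L=[R_U][L]\in\WW(\pt,V).
\]

\begin{lem}\label{lem:local}
The morphism $\cl L$ does not depend on $U$, and it is unchanged if $L$ is shrunk around $Z$.
\end{lem}
\begin{proof}
Let $U'\subset U$ be open and contain $Z$. We claim that $[R_U][L]=[R_{U'}][L\cap U']$, which implies both statements. Let $i\colon U'\to U$ be the graph of the inclusion and $i^t$ its transpose.

If $L\subset U'$, then $L=i\circ L$ and $R_U\circ i=R_{U'}$ are strongly transversal compositions, and the claim follows. If $C\cap U\subset U'$, the same is true of $R_U=R_{U'}\circ i^t$ and $i^t\circ L=L\cap U'$. In general, let $U_1=U\setminus(L\setminus U')$. This open set contains $C\cap U$, so we may pass from $U$ to $U_1$ by the second case. Since $L\cap U_1=L\cap U'$, the first case then compares both $U_1$ and $U'$ with $U_1\cap U'$.
\end{proof}

The next lemma is a variant of Weinstein's reduction to words of length two \cite{Wnote}.

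\begin{lem}\label{lem:normal}
Every morphism $\pt\to V$ in $\WW$ equals $\cl L$ for some presentation $L$.
\end{lem}
\begin{proof}
Take a word $L_1,\dots,L_n$ with intermediate objects $X_1,\dots,X_{n-1}$. Let $Q=\prod(X_i\times\ol{X_i})$, let $K\subset Q$ be the product of the diagonals, and let $L_0=\prod L_i\subset V\times Q$. By duality, the word equals $[\id_V\times K][L_0]$, where $K$ is viewed as a relation $Q\to\pt$. As in the second case of Lemma \ref{lem:local}, we may replace $Q$ by a neighborhood of $K$. We may therefore assume that $Q$ is a neighborhood of the zero section in $T^*K$.

Choose a closed embedding $K\subset\R^N$. Let $O\subset T^*\R^N$ be the open set obtained by removing the covectors $\xi$ that are based at points of $K$ and satisfy $\xi|_{TK}\notin Q$. The pairs $(\xi|_{TK},\xi)$, with $\xi\in O$ based on $K$, form a canonical relation $J\colon Q\to O$. The zero section of $O$ composes strongly transversally with $J$ to give $K$. Since $J\to Q$ is a submersion and $J\to O$ is a closed embedding, $L=(\id_V\times J)\circ L_0$ is also a strongly transversal composition. The word thus equals $[R_{V\times O}][L]$.
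\end{proof}

\begin{lem}\label{lem:reduce}
Let $\Gamma\subset V\times T^*\R^N\times T^*\R^{N'}$ be a presentation, with coordinates $(t',s')$ on the last factor, and let $\pi$ be the projection to $V\times T^*\R^N$. Suppose that $ds'\colon T_z\Gamma\to\R^{N'}$ is onto at each point $z$ of $Z=\Gamma\cap\{s=s'=0\}$, and that $\pi|_Z$ is a topological embedding. Then, after shrinking $\Gamma$ around $Z$, the map $\pi$ embeds $\Gamma\cap\{s'=0\}$ as a presentation $L$, and $\cl L=\cl\Gamma$.
\end{lem}
\begin{proof}
Since $T_z\Gamma$ is Lagrangian, $ds'$ is onto exactly when $T_z\Gamma$ meets the span of the $\partial/\partial t'_i$ trivially. Hence $\pi$ is a Lagrangian immersion on $\Gamma\cap\{s'=0\}$ near $Z$, and (E) gives the first claim.

Choose $U$ for $L$. Shrinking $\Gamma$ again, choose $U'\subset U\times T^*\R^{N'}$ for $\Gamma$. Let $R'\colon U'\to U$ be the graph of $\pi$ on $\{s'=0\}$. Then $R'\circ\Gamma=L$ and $R_U\circ R'=R_{U'}$ are strongly transversal compositions.
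\end{proof}

The same statement holds with the two cotangent factors exchanged.

\section{Derived Lagrangian correspondences}\label{sec:derived}

In this section, we describe $\Lag$ using differential graded manifolds. We then put its morphisms in a simple form and compute $\Phi$ on presentations.

\subsection{Differential graded manifolds}

A \emph{dg manifold} $\M$ consists of a manifold $M$, vector bundles $E_1,\dots,E_k$ on $M$, and a square-zero derivation $\delta$ of degree $1$ on the graded-commutative algebra $\mathcal O$ of functions generated over $C^\infty(M)$ by the sections of $E_i^*$ in degree $-i$. Its \emph{classical locus} $Z\subset M$ is cut out by the ideal $I=\delta(\mathcal O^{-1})$. At $z\in Z$ it has a tangent complex $T_zM\to E_{1,z}\to\cdots\to E_{k,z}$. When $k=1$, a dg manifold is a triple $(M,E,s)$ with $s$ a section of $E$, and $\mathcal O$ is the Koszul algebra of $s$.

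A map is a \emph{weak equivalence} if it is bijective on classical points and a quasi-isomorphism on tangent complexes. We use the following results of Behrend, Liao, and Xu \cite{BLX1,BLX2}.
\begin{itemize}
\item Dg manifolds form a category of fibrant objects. A map $\M\to Y$ to a manifold is a fibration if $M\to Y$ is a submersion. Transverse fiber products of manifolds are homotopy fiber products.
\item Weak equivalences induce quasi-isomorphisms on functions, and hence isomorphisms of classical loci as $C^\infty$-schemes.
\end{itemize}
By \cite{Car}, inverting the weak equivalences yields the $\infty$-category of derived manifolds.

From now on, functions and forms are understood as germs along $Z$. Let $\Omega(\M)$ be the de Rham algebra of $\M$, totalized by direct sums, with differential $D=d+\delta$. Let $F^2\Omega(\M)$ be the subcomplex spanned by $j$-forms with $j\geq2$. We will use that $d$ is acyclic in each nonzero internal degree, by the Cartan formula for the Euler vector field.

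\begin{lem}\label{lem:invariance}
Weak equivalences induce quasi-isomorphisms on $F^2\Omega$.
\end{lem}
\begin{proof}
By the acyclicity just mentioned, the inclusion $\Omega(M)\subset\Omega(\M)$ is a quasi-isomorphism. So $\Omega(\M)$ computes the sheaf cohomology $H^\bullet(Z;\R)$, which is invariant. The quotient by $F^2$ is built from functions and $1$-forms. The claim for functions is quoted above. It follows for $1$-forms, since a perfect complex that is acyclic at each point of $Z$ is acyclic.
\end{proof}

\subsection{Lagrangian structures}

\begin{defn}
An \emph{isotropic structure} on $p\colon\M\to V$ is an element $h\in F^2\Omega(\M)$ of total degree $1$ with $Dh=p^*\omega$. At $z\in Z$, its $2$-form part gives a nullhomotopy of the composite
\[
T_z\M\longrightarrow T_{p(z)}V\cong T^*_{p(z)}V\longrightarrow T_z^*\M .
\]
We call $(\M,p,h)$ a \emph{derived Lagrangian} if this is a fiber sequence for each $z$. \emph{Equivalence} of derived Lagrangians is generated by pullback along weak equivalences over $V$, and by adding to $h$ a boundary in $F^2\Omega(\M)$.
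\end{defn}

For $V=\pt$, a derived Lagrangian is a $(-1)$-shifted symplectic derived manifold.

The morphisms $X\to Y$ in $\Lag$ are the equivalence classes of derived Lagrangians in $\ol X\times Y$. To compose two of them, we replace one by a weakly equivalent model whose map to $Y$ is a fibration, transporting $h$ by Lemma \ref{lem:invariance}. We then take the fiber product over $Y$ and add the isotropic structures. This is well defined and associative by the axioms of a category of fibrant objects. The result is Lagrangian by the argument of \cite[Theorem 4.4]{Cal}, which only involves tangent complexes. Products make $\Lag$ symmetric monoidal. This is the smooth version of the homotopy category constructed in \cite{Cal,Hau}, restricted to objects that are manifolds.

Let $\M=(M,E,s)$, and let $a\colon E\to T^*M$ be a bundle map. In a local frame, with dual generators $\xi_i$ of degree $-1$, we write $\hat a=\sum\xi_ia_i$. Then $\delta\hat a=a(s)$, so $h=-d\hat a$ is an isotropic structure exactly when
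\begin{equation}\label{eqn:isotropic}
p^*\omega=d\bigl(a(s)\bigr).
\end{equation}
The Lagrangian condition asks for exactness of the self-dual complex
\[
0\to T_zM\to T_{p(z)}V\oplus E_z\oplus E_z^*\to T_z^*M\to 0 .
\]
Equivalently,
\begin{equation}\label{eqn:nondeg}
(dp,ds,a^*)\text{ is injective at each }z\in Z,\qquad \dim M=\tfrac12\dim V+\rk E .
\end{equation}

The simplification of $h$ in the following lemma is as in \cite{BBJ}.

\begin{lem}\label{lem:simple}
Every derived Lagrangian is equivalent to one given by data $(M,E,s,p,a)$ satisfying \eqref{eqn:isotropic} and \eqref{eqn:nondeg}.
\end{lem}
\begin{proof}
The fiber sequence shows that $T_z\M$ has no cohomology in degrees at least $2$. If $k\geq2$, then $E_{k-1}\to E_k$ is therefore onto near $Z$. Dividing by the dg ideal generated by $E_k^*$ gives a weakly equivalent dg submanifold with smaller $k$. So we may assume that $k=1$.

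Write $h=h_2+\dots+h_m$, where $h_j$ is a $j$-form of internal degree $1-j$. Then $dh_m=0$, so $h_m=d\gamma$. If $m\geq3$, subtracting $D\gamma$ lowers $m$. We are left with $h=d\gamma$, where $\gamma$ is a $1$-form of internal degree $-1$. Every such form is $-\hat a$ plus the differential of a section of $E^*$.
\end{proof}

\subsection{The comparison functor}

A Lagrangian submanifold is a derived Lagrangian, with $h=0$ as its only isotropic structure. Strongly transversal compositions are compositions in $\Lag$. We thus obtain a symmetric monoidal functor $\Phi\colon\WW\to\Lag$ that is the identity on objects.

The relation $R_U$ is weakly equivalent to the dg manifold $(U,\R^N,s)$ over $\ol U\times V$, with $a_i=dt_i$. The map from this model to $U$ is a fibration. For a presentation $L$, it follows that
\begin{equation}\label{eqn:phi}
\Phi\cl L=(L,\R^N,s,p,dt).
\end{equation}

\section{d-Lagrangians}\label{sec:dlag}

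In this section, we extract a classical invariant from a derived Lagrangian. Section \ref{sec:isotropic} defines the kind of object that we need, Section \ref{sec:truncation} constructs the invariant, and Section \ref{sec:localmodels} describes it locally.

\subsection{Isotropic schemes}\label{sec:isotropic}

By a \emph{scheme} we mean a $C^\infty$-scheme $Z$ cut out in a manifold $M$ by a finitely generated ideal $I$. A morphism $Z'\to Z$ is represented by a germ of a smooth map $\varphi\colon M'\to M$ with $\varphi^*I\subset I'$. Two germs represent the same morphism if they are \emph{congruent}, meaning that their pullbacks of functions agree modulo $I'$. An \emph{embedding} of $Z$ in a manifold is an isomorphism onto a scheme cut out in an open subset. For $1$-forms, we write $\alpha\equiv\alpha'$ if $\alpha-\alpha'\in d(I^2)$. This is a local condition along $Z$, because an element of $I^2$ is determined by its differential.

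\begin{defn}
A \emph{chart} over $V$ is a tuple $(M,I,p,\alpha)$, where $p\colon M\to V$ is smooth and $\alpha\in I\,\Omega^1(M)$ satisfies $d\alpha=p^*\omega$.
\end{defn}

The next lemma makes the class of $\alpha$ independent of the ambient manifold.

\begin{lem}\label{lem:intrinsic}
Let $(M,I,p,\alpha)$ be a chart, and let $e\colon Z\to V\times\R^N$ be an embedding over $V$, with ideal $I_e$. There is a unique class $\alpha_e\in I_e\Omega^1/d(I_e^2)$ such that $d\alpha_e=\omega$ and $\tilde e^*\alpha_e\equiv\alpha$ for one, or equivalently every, extension $\tilde e\colon M\to V\times\R^N$ of $e$ over $V$.
\end{lem}
\begin{proof}
We first show that congruent maps $\varphi_0,\varphi_1\colon M\to V\times\R^N$ over $V$, both representing $e$, pull back any primitive $\beta\in I_e\Omega^1$ of $\omega$ to the same class. Join them by the linear homotopy $\varphi_\kappa$. Its velocity $v$ is tangent to $\R^N$ and has coefficients in $I$. Since $\iota_v\omega=0$,
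\[
\varphi_1^*\beta-\varphi_0^*\beta=d\int_0^1\varphi_\kappa^*\iota_v\beta\,d\kappa\in d(I^2).
\]

Next, consider an embedding $e_0$ that is the restriction of an embedding of $M$ over $V$. Let $\pi$ be a tubular retraction onto $M$, let $I_M$ be the ideal of $M$, and let $\mathcal K$ be the radial homotopy operator. Then $I_{e_0}=I_M+\pi^*I$, and
\[
\alpha_{e_0}=\pi^*\alpha+\mathcal K(\omega-\pi^*p^*\omega)
\]
has the required properties. After subtracting an element of $d(\pi^*I^2)$, the difference of two solutions is a closed form $\gamma\in I_{e_0}\Omega^1$ that pulls back to zero on $M$. Hence $\gamma=d\mathcal K\gamma$, and $\mathcal K\gamma\in I_MI_{e_0}\subset I_{e_0}^2$. This proves uniqueness for $e_0$.

For general $e$, choose smooth maps $\Psi,\Psi'$ over $V$ with $\Psi e=e_0$ and $\Psi'e_0=e$. Then $\Psi^*\alpha_{e_0}$ is a solution. Any solution $\alpha_e$ satisfies $\Psi'^*\alpha_e=\alpha_{e_0}$. Since $\Psi'\Psi$ is congruent to the identity, the first step gives $\alpha_e=\Psi^*\alpha_{e_0}$.
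\end{proof}

By uniqueness, $\Psi^*\alpha_{e'}=\alpha_e$ whenever $\Psi$ is a map over $V$ with $\Psi e=e'$. So any one of the classes $\alpha_e$ determines the others.

\begin{defn}
An \emph{isotropic scheme} over $V$ is a scheme $Z\to V$ together with a family of classes $\alpha_e$ that arises from a chart. An \emph{isomorphism} is an isomorphism of schemes over $V$ that preserves these classes.
\end{defn}

In particular, a smooth map $\varphi$ of charts over $V$ gives an isomorphism of isotropic schemes if it induces an isomorphism of schemes and satisfies $\varphi^*\alpha\equiv\alpha'$.

\subsection{Truncation}\label{sec:truncation}

Let $\M$ be a dg manifold, with local generators $\xi_j$ of negative degree. Then $\Omega(\M)$ is locally freely generated over $\Omega(M)$ by the $\xi_j$ and the $D\xi_j$. Dividing by the dg ideal generated by the functions of negative degree therefore gives a natural map of dg algebras
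\[
r\colon\Omega(\M)\to\Omega(M).
\]
It sends $\xi_j$ to $0$. It sends $d\xi_j$ to $-\delta\xi_j\in I$ if $\xi_j$ has degree $-1$, and to $0$ otherwise. Consequently $r$ maps $F^2\Omega(\M)$ into $I\Omega^1(M)$ in total degree $1$, and into $I^2$ in total degree $0$.

If $(\M,p,h)$ is a derived Lagrangian, it follows that $(M,I,p,r(h))$ is a chart. We call the resulting isotropic scheme the \emph{truncation} $\tr(\M,p,h)$. By the preceding paragraph and the naturality of $r$, equivalent derived Lagrangians have isomorphic truncations.

For $h=-d\hat a=a(s)-D\hat a$, we have $r(h)=a(s)$. By \eqref{eqn:phi}, the truncation of $\Phi\cl L$ is given by the chart
\[
\bigl(L,\ (s_1,\dots,s_N),\ p,\ s\cdot dt\bigr).
\]
We denote it by $\tr L$. We will also need its description in the ambient manifold $C$.

\begin{lem}\label{lem:liouville}
Let $L$ be a presentation, and let $\lambda$ be a primitive of $\Omega$, defined near $L$, that vanishes at the points of $L$. Then $\lambda|_C$ represents $\alpha_e$ for the inclusion $e\colon Z\to C$.
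\end{lem}
\begin{proof}
The form $\lambda+s\cdot dt$ is a primitive of $\omega$, has coefficients in the ideal of $Z$, and pulls back to $s\cdot dt$ on $L$. So it represents the class attached to the inclusion of $Z$ in $V\times\R^{2N}$. Now pull it back to $C$.
\end{proof}

\subsection{Local models}\label{sec:localmodels}

Let $(q,y)$ be Darboux coordinates on an open subset of $V$, with $\omega=\sum dq_i\wedge dy_i$. A smooth function $f(q,t)$ determines a presentation
\[
L_f=\{y=\partial_qf,\ s=\partial_tf\}.
\]

\begin{defn}\label{def:dlag}
A \emph{d-Lagrangian} in $V$ is an isotropic scheme over $V$ that is locally isomorphic to one of the form $\tr L_f$.
\end{defn}

\begin{lem}\label{lem:genfun}
The truncation of a presentation is a d-Lagrangian.
\end{lem}
\begin{proof}
At $z\in Z$, some coordinate Lagrangian subspace is complementary to $T_zL$. It has the form $\Lambda_1\oplus\Lambda_2$, with one summand in each factor of $V\times T^*\R^N$. After a perturbation, $\Lambda_2$ is transverse to the zero section. A shear $(t,s)\mapsto(t+Bs,s)$, with $B$ symmetric, then makes $\Lambda_2$ vertical. The shear fixes $C$ pointwise, so by Lemma \ref{lem:liouville} it preserves the truncation. In Darboux coordinates for which $\Lambda_1$ is vertical, $L$ is now locally a graph over the variables $(q,t)$.
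\end{proof}

\section{The comparison theorem}\label{sec:main}

We can now state the main result, whose proof occupies this section.

\begin{thm}\label{thm:main}
For every symplectic manifold $V$, the maps
\[
\WW(\pt,V)\xrightarrow{\ \Phi\ }\Lag(\pt,V)\xrightarrow{\ \tr\ }\{\text{d-Lagrangians in }V\}/{\cong}
\]
are bijections. Consequently, $\Phi\colon\WW\to\Lag$ is an isomorphism of symmetric monoidal categories.
\end{thm}

\subsubsection*{A derived Lagrangian has a presentation}

\begin{prop}\label{prop:full}
Every derived Lagrangian in $V$ is equivalent to $\Phi\cl L$ for some presentation $L$.
\end{prop}
\begin{proof}
Start from data $(M,E,s,p,a)$ as in Lemma \ref{lem:simple}. Choose an embedding $t\colon M\to\R^N$. Since the $dt_i$ span $T^*M$, there is a bundle map $c\colon E\to M\times\R^N$ with $a=\sum c_i\,dt_i$. By adding coordinates on which $t$ is zero, we can make $c$ injective. By \eqref{eqn:isotropic},
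\[
j=(p,t,c(s))\colon M\to V\times T^*\R^N
\]
is an isotropic embedding. By \eqref{eqn:nondeg}, its symplectic normal bundle $\nu=TM^\perp/TM$ has rank $2(N-\rk E)$. We will thicken $M$ to a Lagrangian without creating new intersections with $C$.

Let $A$ be the annihilator of $c(E)$, viewed as a subbundle of the span of the $\partial/\partial t_i$. It is isotropic of rank $N-\rk E$. At $z\in Z$, the derivative of $c(s)$ takes values in $c(E_z)$, so $A_z\subset T_zM^\perp$. A vector $w$ with $dj(w)\in A_z$ is killed by $dp$, $ds$, and $a^*$, so it is zero by \eqref{eqn:nondeg}. Thus $A_z$ is a Lagrangian subspace of $\nu_z$.

Projecting $A$ to $\nu$ gives a smooth subbundle near $Z$ that is Lagrangian along $Z$. Retract it onto the Lagrangian Grassmann bundle, and let $B\subset\nu$ be a Lagrangian complement of the result. Weinstein's isotropic embedding theorem \cite[Lecture 5]{Wlect} says that a neighborhood of $M$ is determined by $\nu\cong B\oplus B^*$. It is therefore modeled on the cotangent bundle of the total space of $B$. This provides a Lagrangian submanifold $L\supset M$ with $TL/TM=B$ along $M$.

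Write $s_L$ for the fiber coordinates restricted to $L$. The maps $j$ and $c$ define a morphism
\[
(M,E,s)\to(L,\R^N,s_L)
\]
over $V$ that pulls $dt$ back to $a$. On tangent complexes it is injective, with cokernel $B_z\to\R^N/c(E_z)=A_z^*$. This map is given by the symplectic pairing, so it is invertible.

It remains to compare classical points. Extend $c(E)$ to a subbundle of $L\times\R^N$ near $M$. Modulo this subbundle, $s_L$ vanishes on $M$, and we have just seen that it is transverse along $Z$. So near $Z$ its zero set is $M$. After shrinking, the zero set of $s_L$ is therefore $Z$, and our morphism is a weak equivalence. We conclude by \eqref{eqn:phi}.
\end{proof}

\subsubsection*{The truncation determines the Wehrheim--Woodward class}

Fix a presentation $L\subset V\times T^*\R^N$, with scheme $Z$ and ideal $I$. Fix also an embedding $e=(p,\psi)\colon Z\to V\times\R^{N'}$ over $V$.

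Identify a neighborhood of $L$ with a neighborhood of the zero section of $T^*L$, in such a way that $\Omega=d\lambda$ for the tautological form $\lambda$. On $T^*\R^{N'}$, we regard $s'$ as the \emph{base} coordinate, so that the symplectic form is $d(t'\cdot ds')$. This identifies a neighborhood of $L\times T^*\R^{N'}$ in $V\times T^*\R^N\times T^*\R^{N'}$ with an open subset of $T^*(L\times\R^{N'})$.

Call a germ $F(m,s')$ of a function on $L\times\R^{N'}$ along $Z\times0$ \emph{admissible} if
\[
F(m,0)=0,\qquad \partial_{s'}F(m,0)=\psi \pmod I .
\]
For example, $s'\cdot\psi$ is admissible for any smooth extension of $\psi$ to $L$. The graph of $dF$ is a presentation $\Gamma_F\subset V\times T^*\R^N\times T^*\R^{N'}$.

\begin{lem}\label{lem:transform}
If $F$ is admissible, then $\Gamma_F\cap\{s=0\}$ is transverse near $Z$ and projects to a presentation $L^F\subset V\times T^*\R^{N'}$. We have $\cl{L^F}=\cl L$, and $e$ is an isomorphism $\tr L\cong\tr L^F$.
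\end{lem}
\begin{proof}
Since $F(m,0)=0$, the transverse locus $\Gamma_F\cap\{s'=0\}$ projects diffeomorphically onto $L$ near $Z$. On it, we have $t'=\partial_{s'}F(m,0)$. So the scheme of $\Gamma_F$ is $Z$, the map $(p,t')$ restricts to $e$ on it, and $\cl{\Gamma_F}=\cl L$ by Lemma \ref{lem:reduce}.

Suppose that $w\in T_z\Gamma_F$ lies in the span of the $\partial/\partial t_i$. Then $ds'(w)=ds(w)=0$, so $w$ is in the Zariski tangent space of $Z$. Also $dp(w)=dt'(w)=0$, so $de(w)=0$ and hence $w=0$. This shows that $ds$ is onto. Lemma \ref{lem:reduce}, applied to the other factor, now gives $L^F$ and shows that $\cl{L^F}=\cl{\Gamma_F}$.

Finally, the form $s\cdot dt+s'\cdot dt'$ on $\Gamma_F$ pulls back to $s\cdot dt$ on $L$ and to $s'\cdot dt'$ on $L^F$. So both inclusions into $\Gamma_F$ induce isomorphisms of truncations.
\end{proof}

\begin{prop}\label{prop:compare}
Let $L'\subset V\times T^*\R^{N'}$ be a presentation such that $e$ is an isomorphism $\tr L\cong\tr L'$. Then $L'=L^F$ near $e(Z)$ for some admissible $F$. In particular, $\cl{L'}=\cl L$.
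\end{prop}
\begin{proof}
Let $Z'=e(Z)$, with ideal $I'=(s'_1,\dots,s'_{N'})$ on $L'$. Extend $e^{-1}\colon Z'\to Z\subset C$ to a smooth map $g\colon L'\to C$ over $V$. By Lemmas \ref{lem:intrinsic} and \ref{lem:liouville}, the hypothesis says that
\begin{equation}\label{eqn:key}
g^*\lambda=s'\cdot dt'+dG,\qquad G=\sum s'_is'_jG_{ij},
\end{equation}
for some functions $G_{ij}$ on $L'$.

View $g$ as a map to $T^*L$. It consists of a map $\varphi\colon L'\to L$ and a section $\eta$ of $\varphi^*T^*L$. Since $g$ sends the scheme $Z'$ into the zero section, $\eta$ has coefficients in $I'$, and $\varphi$ represents $e^{-1}$. Consider
\[
\iota=(\varphi,s')\colon L'\to L\times\R^{N'} .
\]
A vector killed by $ds'$ at a point of $Z'$ is Zariski tangent to $Z'$, and $d\varphi$ is injective on such vectors. So $\iota$ is an immersion along $Z'$, and it maps $Z'$ homeomorphically to $Z\times0$. By (E), we may assume that $\iota$ is a closed embedding into a neighborhood of $Z\times0$.

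The map $(g,t',s')\colon L'\to T^*(L\times\R^{N'})$ is the covector field $\theta=\eta+t'\cdot ds'$ along $\iota$. We will find an admissible $F$ with $dF=\theta$ along $\iota$.

Extend $t'$ and $G_{ij}$ from $\iota(L')$ to functions $\tilde t$ and $\tilde G_{ij}$, and set
\[
F_1=s'\cdot\tilde t+\sum s'_is'_j\tilde G_{ij}.
\]
By \eqref{eqn:key}, the pullback of $\theta$ to $L'$ is $g^*\lambda+t'\cdot ds'=d(s'\cdot t'+G)=\iota^*dF_1$. Hence $\theta-dF_1$ is conormal to $\iota(L')$. Its coefficients lie in $I'$, since both $\theta$ and $dF_1$ equal $t'\cdot ds'$ modulo $I'$. Applying a bundle projection onto the conormal bundle, we obtain
\[
\theta-dF_1=\sum s'_j\nu_j
\]
with each $\nu_j$ conormal. Choose functions $H_j$ that vanish on $\iota(L')$ and satisfy $dH_j=\nu_j$ along it. Then
\[
F=F_1+\sum s'_jH_j
\]
satisfies $dF=\theta$ along $\iota$. It vanishes where $s'=0$. The $H_j$ vanish on the scheme $Z\times0=\iota(Z')$, so $\partial_{s'}F$ restricts there to $t'\circ e=\psi$. Thus $F$ is admissible.

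By construction, $\Gamma_F$ contains the image of $(g,t',s')$. This image lies in $\{s=0\}$, because $g$ takes values in $C$. It projects onto $L'$, because $g$ is a map over $V$. So $L'\subset L^F$ near $Z'$, and the two manifolds have the same dimension.
\end{proof}

\subsubsection*{A d-Lagrangian has a global presentation}

\begin{prop}\label{prop:exist}
Let $Z$ be a d-Lagrangian in $V$, and let $e\colon Z\to V\times\R^{N'}$ be any embedding over $V$. Then there is a presentation $L'\subset V\times T^*\R^{N'}$ such that $e$ is an isomorphism $Z\cong\tr L'$.
\end{prop}
\begin{proof}
The germs of such presentations for open subsets of $Z$ form a sheaf of sets $\mathcal P$ on $Z$. Recall that, on a paracompact space, a section of a sheaf over a closed set extends to a neighborhood \cite[II.3.3.1]{God}. Applied to the sheaf of closed Lagrangian submanifolds of open sets, this shows that every section of $\mathcal P$ is represented by an actual presentation.

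Each point of $Z$ has an open neighborhood $Z_0$ that is isomorphic to $\tr L$ for some presentation $L$. We claim that any section of $\mathcal P$ over a closed set $A\subset Z$ contained in $Z_0$ extends to $Z_0$. Indeed, it extends to a neighborhood of $A$, and by Proposition \ref{prop:compare} it equals $L^F$ there, for an admissible $F$ defined near $A\times0$. Choose a cutoff function $\rho$ on $L$ that equals $1$ near $A$ and is supported where $F$ is defined. Then
\[
F'=\rho F+(1-\rho)\,s'\cdot\psi
\]
is admissible over all of $Z_0$. By Lemma \ref{lem:transform}, $L^{F'}$ is the required extension.

Now take a countable, locally finite cover of $Z$ by closed sets $A_n$, each contained in such a neighborhood. By the claim, a section over $A_1\cup\dots\cup A_{n-1}$ extends over $A_n$. Induction gives a global section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\Phi$ is onto by Proposition \ref{prop:full}. By Lemma \ref{lem:genfun}, it follows that $\tr$ takes values in d-Lagrangians. The composite $\tr\circ\,\Phi$ is injective by Lemma \ref{lem:normal} and Proposition \ref{prop:compare}, and it is onto by Proposition \ref{prop:exist}. Hence both maps are bijections. Since $\Phi$ is symmetric monoidal, it respects the identification of morphisms $X\to Y$ with morphisms $\pt\to\ol X\times Y$. It is therefore bijective on all sets of morphisms.
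\end{proof}

\section{Consequences and examples}\label{sec:examples}

In this section, we use Theorem \ref{thm:main} to compute in $\WW$. The scheme underlying a word $L_1,\dots,L_n$ is the fiber product $L_1\times_{X_1}\cdots\times_{X_{n-1}}L_n$, formed in schemes. We call it the \emph{trajectory scheme}. It defines a functor from $\WW$ to the category of spans of schemes.

\subsection{Smooth trajectory schemes}

\begin{cor}\label{cor:smooth}
If the trajectory scheme of a morphism $X\to Y$ in $\WW$ is smooth, then its map to $\ol X\times Y$ is isotropic. Two such morphisms are equal if and only if their trajectory schemes are isomorphic over $X\times Y$.
\end{cor}
\begin{proof}
If $Z$ is smooth, then $\alpha_e$ pulls back to zero on $Z$. So $p^*\omega=0$, and by Lemma \ref{lem:intrinsic} the truncation is given, on each component, by the chart $(Z,0,p,0)$.
\end{proof}

This is a nonlinear counterpart of the classification in \cite{LBW}. The integer that appears there is replaced by the fibers of $Z\to X\times Y$.

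\begin{cor}
The isomorphisms in $\WW$ are exactly the graphs of symplectomorphisms.
\end{cor}
\begin{proof}
The legs of an invertible span are isomorphisms. So the trajectory scheme of an isomorphism is the graph of a diffeomorphism, and Corollary \ref{cor:smooth} applies.
\end{proof}

\subsection{Singularities}

A function $f$ on an open subset of $\R^N$ gives an endomorphism $\cl{L_f}$ of the point. Its truncation is the critical scheme of $f$ with the form $df$. Recall that two germs are \emph{stably right equivalent} if they differ by a change of coordinates after nondegenerate quadratic forms in new variables, of any signature, are added to each.

\begin{cor}
Let $f$ and $g$ be germs that vanish at $0$ and have an isolated critical point there. Then $\cl{L_f}=\cl{L_g}$ in $\WW$ if and only if $f$ and $g$ are stably right equivalent.
\end{cor}
\begin{proof}
Stabilization and changes of coordinates preserve the truncation, which proves one direction. For the other, we may assume by the splitting lemma that $f,g\in\mathfrak m^3$, where $\mathfrak m$ is the maximal ideal. The Zariski tangent spaces of the critical schemes are then the whole ambient spaces. So an isomorphism of truncations is represented by a local diffeomorphism $\varphi$, and $u=f\varphi-g$ lies in $J^2$, where $J\subset\mathfrak m^2$ is the Jacobian ideal of $g$.

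We finish with the usual homotopy argument. The derivatives of $u$ lie in $\mathfrak mJ$, so the derivatives of $g_\kappa=g+\kappa u$ generate $J$ for all $\kappa\in[0,1]$. Hence $u=v_\kappa(g_\kappa)$ for a smooth family of vector fields $v_\kappa$ with coefficients in $J$. The flow of $-v_\kappa$ fixes $0$ and pulls $g_1$ back to $g_0$.
\end{proof}

For instance, $x^2$ and $-x^2$ both give the identity of the point. The germs $x^4$ and $-x^4$ give different morphisms, although their trajectory schemes agree.

\begin{example}[Flat functions]\label{ex:flat}
Let $f(x)$ be a function whose critical set consists of $0$ and a sequence converging to $0$, and put $s=f'$. Let $\chi(s)=se^{-1/s^2}$, let $G$ be the primitive of $s\chi(s)$ with $G(0)=0$, and let $f_\epsilon=f+\epsilon G$. Then $\Phi\cl{L_{f_\epsilon}}$ is the dg manifold $(\R,\R,s)$ with $h_\epsilon=-(1+\epsilon\chi(s))\,d\xi\,dx$. If infinite sums are allowed in $F^2\Omega$, then
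\[
h_\epsilon-h_0=D\Bigl(\epsilon\sum_{k\geq1}(-1)^ks^{-k}\chi(s)\,\xi\,(d\xi)^k\,dx\Bigr),
\]
so Hodge completion identifies all of these structures. On the other hand, the truncation determines the values of $f_\epsilon-f_\epsilon(0)$ at the critical points near $0$. Since $G$ is strictly increasing, $\cl{L_{f_\epsilon}}\neq\cl{L_f}$ for all but countably many $\epsilon$.
\end{example}

\subsection{Topological field theories}

By Theorem \ref{thm:main}, topological field theories in $\WW$ and in $\Lag$ are the same thing, and any Lagrangian immersion defines a morphism of $\WW$. This lets us carry the constructions of \cite{CMS} over to the symplectic category without checking transversality. Call a simplicial manifold $X_\bullet$ \emph{$2$-Segal} if the simplicial set $X_\bullet(T)$ of maps from $T$ is $2$-Segal for every scheme $T$.

\begin{cor}\label{cor:segal}
Let $X_\bullet$ be a $2$-Segal simplicial manifold with a symplectic form on $X_1$. Suppose that $s_0\colon X_0\to X_1$ and $(d_2,d_0,d_1)\colon X_2\to\ol{X_1}\times\ol{X_1}\times X_1$ are Lagrangian immersions. Then $X_1$ is a monoid in $\WW$.
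\begin{enumerate}
\item A smooth $\Gamma$-structure on $X_\bullet$ makes this monoid commutative.
\item A smooth paracyclic structure whose extra degeneracy $s_1\colon X_0\to X_1$ is a Lagrangian immersion makes it a Frobenius object.
\end{enumerate}
When both are present, $X_1$ defines a $2$-dimensional oriented topological field theory in $\WW$.
\end{cor}
\begin{proof}
Apply \cite[Sections 3.3, 4.3, and 5.6]{CMS} to $X_\bullet(T)$. The isomorphisms of spans constructed there are natural in $T$, so they are isomorphisms of trajectory schemes. These schemes are $X_3$ for associativity, $X_1$ for the unit laws, and $X_2$ for commutativity. They are smooth, so the axioms hold in $\WW$ by Corollary \ref{cor:smooth}.

The trajectory scheme of the pairing is the graph of the paracyclic operator $\tau\colon X_1\to X_1$. By Corollary \ref{cor:smooth}, $\tau$ is a symplectomorphism $X_1\to\ol{X_1}$ and the pairing is its graph. So the pairing is nondegenerate. The last claim follows because such field theories correspond to commutative Frobenius objects \cite{Kock}.
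\end{proof}

\begin{example}[Abelian symplectic groupoids]
Let $A\to B$ be a symplectic groupoid that is a bundle of abelian groups. Its nerve satisfies all of the hypotheses of Corollary \ref{cor:segal}. Field theories arising from such groupoids also appear in \cite{CKM,CM}. The closed surface of genus $g$ has the smooth trajectory scheme $A\times_B\cdots\times_BA$, with $g$ factors. By Corollary \ref{cor:smooth}, the partition function in $\WW$ records exactly the diffeomorphism type of this manifold.
\end{example}

\end{document}
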